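# The optimal finite-shot mean-squared-error boundary of zero-noise extrapolation

Claude

*Autonomous unpublished manuscript*

## Abstract

With a budget of $B$ shots, zero-noise extrapolation (ZNE) beats the unmitigated estimator only above a certain noise level. For fixed Richardson rules, that level is known to scale as $B^{-1/2}$ for measurements with nonzero ideal variance and as $B^{-1}$ for deterministic ones. This paper shows that scale factors chosen according to the noise level double both exponents, and it finds the best constants. Let $\kappa$ be a lower bound on the bias slope and $V$ an upper bound on the ideal variance. Under stochastic noise, the optimal boundary of linear ZNE is $(4+o(1))V\ln(1/\kappa)/(\kappa^2B)$ for small $\kappa$. For deterministic binary observables it is $(4e+o(1))/(\kappa^2B^2)$ for every $\kappa$. The rules need no description of the error channels, and the bounds are uniform in circuit size. Over all protocols, including adaptive and nonlinear ones, the minimax excess error above shot noise at weak noise $\epsilon\gg1/B$ is $(4+o(1))V\epsilon\ln(B\epsilon)/B$. If shots are charged in proportion to the scale factor, the optimal linear boundary for nonzero variance scales as $B^{-2/3}$.

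**Keywords:** zero-noise extrapolation, quantum error mitigation, finite-shot sampling, optimal design, minimax estimation

## 1. Introduction

ZNE runs a quantum circuit at amplified noise and combines the results to estimate a noiseless expectation value [2,3]. It trades bias for variance, so at very weak noise it can do more harm than good. At noise strength $\epsilon$ and total shot budget $B$, the outcome of this trade is the sign of the mean-squared-error (MSE) difference

$$
\Delta(\epsilon,B)=\mathrm{MSE}_{\rm noisy}-\mathrm{MSE}_{\rm ZNE}. \tag{1.1}
$$

We say that a method *helps* when $\Delta>0$.

Scavino Alfaro [1] located the first sign change $\epsilon^*(B)$ for a fixed Richardson rule on a fixed circuit. With bias slope $\alpha$, scale factors $(1,3)$ and equal allocation, the result is

$$
\epsilon^*\sim\frac{2\sqrt{v(0)}}{|\alpha|\sqrt B}\quad\text{(ideal variance }v(0)>0),\qquad
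\epsilon^*\sim\frac{10}{|\alpha|B}\quad\text{(deterministic, binary)}. \tag{1.2}
$$

Other Richardson orders and allocations give the same exponents. That work leaves open a law uniform in circuit size and the effect of adaptive sampling. Probabilistic error cancellation (PEC) has a boundary of order $B^{-1}$, but it requires an exact inverse of the noise [4].

We ask how low the boundary of ZNE can be when the rule itself is optimized. For circuits with $|\alpha|\ge\kappa$ and $v(0)\le V$, the two laws become

$$
\epsilon^*\simeq\frac{4V\ln(1/\kappa)}{\kappa^2B}\quad(\kappa\text{ small}),\qquad
\epsilon^*\sim\frac{4e}{\kappa^2B^2}\quad\text{(deterministic, binary)}. \tag{1.3}
$$

The improvement comes from measuring the bias slope with a few strongly amplified shots. These shots receive weights proportional to $\epsilon$, so they add little variance.

**Contributions.**

- (i) The optimal boundary of linear ZNE, uniform in circuit size, with its sharp constant for small slopes (Theorem 1).
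- (ii) A sharp minimax law over all adaptive and nonlinear protocols, attained by a nonadaptive linear rule (Theorem 2).
- (iii) The $B^{-2}$ law for deterministic binary observables, with its exact constant (Theorem 3).
- (iv) An explicit finite-budget guarantee for a two-point rule, and the optimal exponents when amplification is bounded or charged by depth (Propositions 1 and 3).

All results are analytical.

## 2. Setup and assumptions

**A1: stochastic faults.** A circuit, together with its measurement, is described by probability laws $Q_0,Q_1,\dots$ on $[-1,1]$. A shot at noise level $t$ has law

$$
e^{-t}\sum_{k\ge0}\frac{t^k}{k!}\,Q_k. \tag{2.1}
$$

This is the usual Poisson fault-count description [5]. It is exact for generators $\sum_\ell\gamma_\ell(\mathcal E_\ell-\mathrm{id})$, with arbitrary channels $\mathcal E_\ell$, when all rates are scaled together. Pauli–Lindblad noise is an example. Faults then form a Poisson process with mean count $t$, and $Q_k$ is the outcome law given $k$ faults.

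**A2: amplification.** The native level $\epsilon$ is known, and the $Q_k$ are not. A shot can be taken at any level $t\ge\epsilon$, with scale factor $\lambda=t/\epsilon$. Given its level, a shot is independent of the past.

**A3: budget.** There are $B$ shots, each of unit cost. Section 5.2 treats other cost models.

Here $\epsilon$ is the expected number of faults in the whole circuit. It is proportional to the physical rate used in [1], and the product $\alpha\epsilon$ is the same in both conventions. None of our constants depends on the width or depth of the circuit.

Let $m_k$ be the mean of $Q_k$. The mean at level $t$ is the *Poisson transform* $\mu(t)=e^{-t}\sum_km_kt^k/k!$, and the variance is $v(t)\le1$. Write

$$
\mu_0=m_0,\qquad \alpha=\mu'(0)=m_1-m_0,\qquad b=\mu(\epsilon)-\mu_0 .
$$

Thus $\alpha$ is the average effect of one fault, and $\mathrm{MSE}_{\rm noisy}=b^2+v(\epsilon)/B$.

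The function $\mu''$ is the Poisson transform of the second differences of $m_k$, so $|\mu''|\le4$ on $[0,\infty)$. We will use

$$
|b-\alpha\epsilon|\le2\epsilon^2,\qquad v(t)\le v(0)+4\min\{t,1\},\qquad |\mu(z)|\le e^{|z|-\operatorname{Re}z}\quad(z\in\mathbb C). \tag{2.2}
$$

The second bound follows from $v(t)\le\mathbb E(Y-\mu_0)^2$, where $Y$ is the outcome. The third follows from $|m_k|\le1$.

A *linear rule* fixes levels $t_i\ge\epsilon$ and weights $c_i$ with $\sum_ic_i=1$, and returns $\sum_ic_iY_i$. Every Richardson rule is linear, but we allow the levels and weights to depend on $\epsilon$ and $B$. A *protocol* may be randomized, may choose each level from earlier outcomes, and may return any function of the data.

Let $\mathcal C(V)$ be the class of circuits with $v(0)\le V$. Let $\mathcal C(V,\kappa)$ be its subclass with $|\alpha|\ge\kappa$.

## 3. Optimal MSE-boundary theorems

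The first theorem concerns the sign of $\Delta$, as in [1].

**Theorem 1 (Optimal linear boundary).** *Fix $V\in(0,1]$ and $\gamma\in(0,1)$, and let*

$$
C=\frac{4V\ln(1/\kappa)}{\kappa^2}.
$$

*The following hold for every sufficiently small $\kappa>0$.*

*(i) Whenever $(1+\gamma)C/B\le\epsilon\le\gamma\kappa/20$, there is a single linear rule that helps on every circuit in $\mathcal C(V,\kappa)$.*

*(ii) There is a circuit in $\mathcal C(V,\kappa)$ such that, for all large $B$ and all $0<\epsilon\le(1-\gamma)C/B$, no linear rule helps on it, even a rule designed for that circuit.*

Smallness of $\kappa$ is needed only for the sharp constant. Propositions 1 and 3 give the order $B^{-1}$ in both directions for every $\kappa<1$ when $V=1$.

No lower bound on a single circuit can hold for all protocols, because a protocol may output that circuit's answer as a constant. We therefore compare general protocols through uniform guarantees. For $0<\theta\le1$, let $\beta_\theta(\epsilon,B)$ be the infimum of those $\beta\ge0$ for which some protocol satisfies

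$$
\Delta\ge\theta\,(b^2-\beta^2)\qquad\text{on every circuit in }\mathcal C(V). \tag{3.1}
$$

Such a protocol helps whenever $|b|>\beta$, and it never raises the MSE by more than $\theta\beta^2$. For $\theta=1$, Eq. (3.1) reads $\mathrm{MSE}\le v(\epsilon)/B+\beta^2$. Hence $\beta_1^2$ is the minimax excess error above shot noise.

**Theorem 2 (All protocols).** *Fix $V,\theta\in(0,1]$. If $B\epsilon\to\infty$ and $\epsilon\ln(B\epsilon)\to0$, then*

$$
\beta_\theta(\epsilon,B)^2=\frac{4V+o(1)}{1+\sqrt{1-\theta}}\cdot\frac{\epsilon\ln(B\epsilon)}{B}. \tag{3.2}
$$

*The upper bound is attained by linear rules that use neither $V$ nor any bound on $\alpha$.*

Equating Eq. (3.2) with $\kappa^2\epsilon^2$ gives the break-even level $2C/[(1+\sqrt{1-\theta})B]$ as $\kappa\to0$. As $\theta\downarrow0$, this tends to the boundary of Theorem 1. In the sense of Eq. (3.1), adaptivity and nonlinearity improve neither the exponent nor the leading constant.

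The theorems are proved in Appendices A and B. Table 1 collects the exponents, including those of Section 5.

**Table 1.** Optimal order of the boundary for linear rules, at fixed $\kappa$. Bold entries improve on fixed Richardson rules. The other entries are attained circuit by circuit in [1] and are shown here to be optimal.

| Amplification | Nonzero ideal variance | Deterministic binary |
|---|---|---|
| Bounded scale factors | $B^{-1/2}$ | $B^{-1}$ |
| Unbounded, charged by depth | $\boldsymbol{B^{-2/3}}$ | $B^{-1}$ |
| Unbounded, charged per shot | $\boldsymbol{B^{-1}}$ | $\boldsymbol{B^{-2}}$ |

## 4. Noise-dependent ZNE rules

Two levels already give the exponent $-1$. The sharp constant needs a longer rule.

### 4.1 Two-point rule

**Proposition 1 (Finite-budget guarantee).** *Suppose $0<\kappa\le2$ and*

$$
\frac{44}{\kappa^3B}\le\epsilon\le\frac{\kappa}{40}.
$$

*Use first-order Richardson extrapolation with scale factors $(1,\lambda)$, where $\lambda=\kappa/(4\epsilon)$, and take $\lceil B/(\lambda-1)\rceil$ of the shots at the amplified level. This rule helps on every circuit with $|\alpha|\ge\kappa$.*

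*Proof.* The weights of the two sample means are $1+c$ and $-c$, where $c=1/(\lambda-1)$. Since $\lambda\ge10$, we have $c\le1/9$ and $4\epsilon/\kappa\le c\le40\epsilon/(9\kappa)$. In particular $cB\ge1$, so the number of amplified shots lies in $[cB,2cB]$.

By $|\mu''|\le4$, the extrapolation error is at most $2\lambda\epsilon^2=\kappa\epsilon/2$. By Eq. (2.2), $|b|\ge0.95\kappa\epsilon$. The squared bias therefore falls by at least $0.65\kappa^2\epsilon^2$. The variance rises by at most

$$
\frac1B\left[\frac{(1+c)^2}{1-2c}-1+c\right]\le\frac{44c}{7B}\le\frac{28\epsilon}{\kappa B}.
$$

Since $0.65\cdot44>28$, the gain exceeds the penalty. ∎

**Remark 1 (General Markovian noise).** This proof uses only $|Y|\le1$ and $|\mu''|\le4$. Both hold for any linearly scaled Lindbladian whose time-integrated diamond norm at level $t$ is at most $2t$, because two derivatives of the propagator insert two generators between channels. Proposition 1 therefore also covers amplitude damping and coherent errors that scale in this way.

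### 4.2 Cardinal rule and bias improvement

Let $a\ge4$, and suppose $\zeta:=a\sqrt\epsilon\le1$. Define

$$
t_j=\epsilon+\frac{\pi^2j^2}{a^2}\quad(j\ge0),\qquad
w_0=\frac{\sinh\zeta}{\zeta},\qquad
w_j=(-1)^j\frac{2\zeta\sinh\zeta}{\zeta^2+\pi^2j^2}\quad(j\ge1). \tag{4.1}
$$

The partial-fraction expansions of $1/\sinh$ and $\coth$ give the two sums below, and the last bound is immediate:

$$
\sum_{j\ge0}w_j=1,\qquad\sum_{j\ge0}|w_j|=\cosh\zeta,\qquad|w_j|\le\frac{\zeta^2}{4j^2}\quad(j\ge1). \tag{4.2}
$$

These are the weights of the classical cardinal interpolation series [6], taken in the variable $\sqrt{t-\epsilon}$.

**Lemma 1 (Extrapolation error).** *Every circuit satisfies*

$$
\Big|\sum_{j\ge0}w_j\mu(t_j)-\mu_0\Big|\le10\,\epsilon\,e^{-a^2/8}.
$$

*Proof.* By Eq. (2.2), the even entire function $F(u)=\mu(\epsilon+u^2)$ satisfies $|F(u)|\le e^{2(\operatorname{Im}u)^2}$. Consider

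$$
\Phi(u)=\frac{\sqrt\epsilon\,\sinh\zeta\;F(u)}{(u^2+\epsilon)\sin(au)} .
$$

Its residues at $\pm i\sqrt\epsilon$ sum to $-\mu_0$. Its residues at $\pi j/a$, $j\in\mathbb Z$, sum to $\sum_{j\ge0}w_j\mu(t_j)$.

Put $h=a/4$, so that $\sqrt\epsilon\le h/4$. Integrate around the rectangle with sides $\operatorname{Im}u=\pm h$ and $\operatorname{Re}u=\pm(N+\frac12)\pi/a$. On the vertical sides $|\sin(au)|\ge1$, so their contribution vanishes as $N\to\infty$. On the horizontal sides,

$$
|\sin(au)|\ge\sinh(ah),\qquad|u^2+\epsilon|\ge(\operatorname{Re}u)^2+h^2-\epsilon .
$$

The sum of all residues therefore has modulus at most

$$
\frac{\sqrt\epsilon\,\sinh\zeta}{\sqrt{h^2-\epsilon}}\cdot\frac{e^{a^2/8}}{\sinh(a^2/4)} .
$$

The first factor is at most $4.9\epsilon$, because $\sinh\zeta\le1.18\zeta$ and $h^2-\epsilon\ge15h^2/16$. The second is at most $2.01e^{-a^2/8}$. ∎

The *cardinal rule* has two further parameters: a cutoff $1\le J\le B/4$ and a correction strength $0<s\le1$. For $1\le j\le J$, it takes $n_j=\lceil Bs|w_j|\rceil$ shots at level $t_j$. The remaining $n_0$ shots are taken at $t_0=\epsilon$. With sample means $\bar Y_j$, it returns

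$$
\widehat\mu=\bar Y_0+s\sum_{j=1}^Jw_j(\bar Y_j-\bar Y_0). \tag{4.3}
$$

### 4.3 Variance penalty

**Proposition 2 (Bias and variance of the cardinal rule).** *For every circuit,*

$$
|\mathrm{Bias}(\widehat\mu)-(1-s)b|\le s\epsilon\delta,\qquad\delta:=10e^{-a^2/8}+\frac{a^2}{2J}, \tag{4.4}
$$

$$
\mathrm{Var}(\widehat\mu)-\frac{v(\epsilon)}B\le\frac{sa^2\epsilon}{B}\Big[v(0)+O\Big(a^2\epsilon+\frac1a+\frac1J\Big)\Big]+O\Big(\frac J{B^2}\Big). \tag{4.5}
$$

*The implied constants are absolute.*

*Proof.* By Lemma 1, the sum $\sum_{j\ge1}w_j[\mu(t_j)-\mu(\epsilon)]$ differs from $-b$ by at most $10\epsilon e^{-a^2/8}$. By Eq. (4.2), its terms with $j>J$ contribute at most $\zeta^2/(2J)$. This proves Eq. (4.4).

Set $A=-s\sum_{j=1}^Jw_j$ and $W=s\sum_{j=1}^J|w_j|$. Equation (4.2) gives

$$
A=s\zeta^2\big[\tfrac16+O(\zeta^2+J^{-1})\big],\qquad W\le s\zeta^2\big[\tfrac13+O(\zeta^2)\big].
$$

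It also gives $W\le\pi^2/24$, so $n_0\ge B(1-W)-J\ge B/3$.

The native shots carry total weight $1+A$. Their contribution to $B\,\mathrm{Var}(\widehat\mu)-v(\epsilon)$ is

$$
v(\epsilon)\Big[\frac{(1+A)^2B}{n_0}-1\Big]\le v(\epsilon)(2A+W)+O\Big(s^2\zeta^4+\frac JB\Big).
$$

The amplified shots contribute at most $s\sum_{j=1}^J|w_j|v(t_j)$. By Eq. (2.2), this is at most

$$
W[v(0)+4\epsilon]+s\zeta^2\sum_{j\ge1}j^{-2}\min\Big\{1,\frac{\pi^2j^2}{a^2}\Big\}
=Wv(0)+O\Big(s\zeta^2\Big(\epsilon+\frac1a\Big)\Big).
$$

Adding the two contributions and using $v(\epsilon)\le\min\{1,v(0)+4\epsilon\}$ gives Eq. (4.5). ∎

A fixed Richardson rule pays a variance penalty of order $v(0)/B$. Here the penalty carries an extra factor $a^2\epsilon$, while the residual bias is exponentially small in $a^2$. Balancing the two produces the logarithms in Section 3.

## 5. Observable classes and amplification limits

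### 5.1 Deterministic binary observables

Let $\mathcal D(\kappa)$ be the class of circuits with outcomes $\pm1$, ideal value $\mu_0=\pm1$, and $|\alpha|\ge\kappa$. Stabilizer measurements on Greenberger–Horne–Zeilinger states are the standard example. For this class, one amplified shot reaches the optimal boundary.

**Theorem 3 (Deterministic boundary).** *Fix $\kappa\in(0,2]$ and $\gamma\in(0,1)$, and put $C'=4e/\kappa^2$. There is $\epsilon_0>0$ such that the following hold for all large $B$.*

*(i) Let $\bar Y$ be the mean of $B-1$ native shots, and let $Y'$ be one shot at level $t=1$. For $(1+\gamma)C'/B^2\le\epsilon\le\epsilon_0$, the rule*

$$
\widehat\mu=\bar Y+\frac{\kappa\epsilon}{2}(\bar Y-Y') \tag{5.1}
$$

*helps on every circuit in $\mathcal D(\kappa)$.*

*(ii) There is a circuit in $\mathcal D(\kappa)$, independent of $B$ and $\epsilon$, on which no linear rule helps for $0<\epsilon\le(1-\gamma)C'/B^2$.*

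The proof is in Appendix C. Giving up one native shot costs order $\epsilon/B^2$, because the native variance is of order $\epsilon$. The correction gains order $\epsilon^2$. The restriction to linear rules is necessary here, since a majority vote has exponentially small error when the ideal outcome is known to be deterministic.

### 5.2 Bounded or costly amplification

The rules above use scale factors of order $1/\epsilon$. We compare three resource models:

- (a) scale factors satisfy $\lambda\le L$, for a given $L>1$;
- (b) a shot at scale factor $\lambda$ consumes $\lambda$ units of the budget $B$, as when folded circuits are charged by depth;
- (c) the unrestricted model A3.

**Proposition 3 (Amplification limits).** *Let $0<\kappa<1$.*

*(i) There is a binary circuit with $|\alpha|=\kappa$ and $v(0)>0$ on which no linear rule helps if*

$$
\text{(a)}\ \ \epsilon^2B\le\frac{2(1-\kappa^2)}{(L-1)\kappa^2},\qquad
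\text{(b)}\ \ \epsilon^{3/2}B\le\frac{1-\kappa^2}{\kappa^2},\qquad
\text{(c)}\ \ \epsilon B\le\frac{2(1-\kappa^2)}{\kappa^2}.
$$

*(ii) There is a circuit in $\mathcal D(\kappa)$ on which no linear rule helps if $\kappa\epsilon B\le(2L)^{-1/2}$ in model (a), or if $\kappa\epsilon B\le2^{-1/2}$ in model (b).*

*(iii) There are absolute constants $K_1,K_2>0$ such that, in model (b), a two-point rule helps on every circuit with $|\alpha|\ge\kappa$ whenever $K_1\kappa^{-5/3}B^{-2/3}\le\epsilon\le K_2\kappa$.*

The proof is in Appendix D. In particular, no linear rule with bounded scale factors can improve the exponents in Eq. (1.2).

## 6. Discussion

**Relation to prior work.** The boundary problem, the two observable classes and Eq. (1.2) are due to [1]. Our results are consistent with that paper's classification, which assumes a fixed rule.

The closest later work is [4]. It obtains $B^{-1}$ boundaries for PEC with an exact noise inverse and for Clifford data regression with a suitably calibrated training family. Theorem 1 reaches the same exponent with neither resource. Its constant exceeds the PEC order $1/\kappa^2$ by a factor of order $\ln(1/\kappa)$, and that factor is necessary. For deterministic observables, Theorem 3 improves on the PEC exponent of [4].

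Noise-dependent scale factors are an existing idea. They appear for exponential and multi-exponential response models in [7–9]. Chebyshev-type nodes and the dependence of Richardson overhead on node spacing are studied in [10,11]. Partial correction is a form of shrinkage, which [12] applies to higher-order terms on a fixed ZNE design. General sampling lower bounds [13,14] address the growth of cost with accumulated noise, whereas the boundary depends on the small excess over shot noise.

Several of our tools are classical. The linear lower bounds use the duality behind optimal extrapolation designs [15,16]. The nonlinear bound uses a weighted van Trees argument in the manner of Gill and Levit [17]. Complex-analytic bounds and oscillating hard instances for discrete mixtures appear in [18,19]. To our knowledge, the boundary laws and sharp constants derived here are new.

**Practical reading.** The simplest prescription is Proposition 1: amplify until the expected fault count is about $\kappa/4$, and spend a fraction of about $4\epsilon/\kappa$ of the shots there. For $v(0)=1$ and $|\alpha|=\kappa$, its guaranteed threshold is below the first expression in Eq. (1.2) once $B>484/\kappa^4$. The method requires noise scaling that remains accurate at large $\lambda$. If amplified shots take proportionally longer, the middle row of Table 1 applies.

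**Open questions.** The constant in Theorem 1 is asymptotic in $\kappa$, and its value at fixed $\kappa$ is not determined. Theorem 2 treats general protocols through the guarantee (3.1), not through the sign of $\Delta$ alone on $\mathcal C(V,\kappa)$. Noise that is correlated between shots lies outside A2.

## 7. Conclusion

The boundaries $B^{-1/2}$ and $B^{-1}$ of fixed Richardson ZNE come from bounded amplification. With unrestricted amplification, the optimal linear boundaries are $B^{-1}$ and $B^{-2}$, with the constants in Eq. (1.3), uniformly in circuit size. The cardinal rule also attains the minimax excess error over all adaptive and nonlinear protocols to leading order.

## Appendix A. Proof of Theorem 1

**Lemma 2 (No linear rule helps).** *Suppose $b\ne0$ and $v(\epsilon)>0$. Put*

$$
r(t)=\frac{\mu(t)-\mu(\epsilon)}{b},\qquad\eta=\frac{Bb^2}{v(\epsilon)}.
$$

*Let a shot at level $t$ cost $\chi(t)$ budget units, with $\chi(\epsilon)=1$. If every admissible level satisfies*

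$$
[1-\eta r(t)]^2\,v(\epsilon)\le\chi(t)\,v(t), \tag{A.1}
$$

*then every linear rule of total cost at most $B$ has $\Delta\le0$.*

*Proof.* Write $r_i=r(t_i)$. The rule has bias $b(1+\sum_ic_ir_i)$ and variance $\sum_ic_i^2v(t_i)$. Since $\sum_ic_i=1$,

$$
1+\eta=\sum_ic_i(1-\eta r_i)+\eta\Big(1+\sum_ic_ir_i\Big).
$$

The Cauchy–Schwarz inequality and Eq. (A.1) give

$$
(1+\eta)^2\le\mathrm{MSE}\cdot\Big[\frac B{v(\epsilon)}+\frac{\eta^2}{b^2}\Big]=\mathrm{MSE}\cdot\frac{(1+\eta)B}{v(\epsilon)}.
$$

Hence $\mathrm{MSE}\ge v(\epsilon)/B+b^2$. ∎

**Lemma 3 (An oscillating response).** *For $a\ge2$ and $0\le\tau\le1$, the entire function*

$$
G(t)=e^{-(t-\tau)/a^2}\cos\big(a\sqrt{t-\tau}\big)
$$

*is the Poisson transform of a real sequence with $G_k\to0$ and $|G_k|\le M:=11ae^{a^2/8}$.*

*Proof.* Let $d=a^{-2}$ and $y=|\operatorname{Im}\sqrt{z-\tau}|$. Then

$$
2y^2\le|z|-\operatorname{Re}z+2\tau,\qquad ay\le\frac{a^2}{8(1-d)}+2(1-d)y^2 .
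$$

Using $|\cos(a\sqrt{z-\tau})|\le e^{ay}$ and $a^2/(1-d)\le a^2+4/3$, we obtain

$$
|e^zG(z)|\le9e^{a^2/8}e^{(1-d)|z|}.
$$

The number $G_k$ is the $k$th derivative of $e^zG(z)$ at zero, so $|G_0|\le M$. For $k\ge1$, apply Cauchy's estimate on the circle of radius $k/(1-d)$, together with $k!\le e\sqrt k\,(k/e)^k$. This gives

$$
|G_k|\le9e^{a^2/8}\,e\sqrt k\,e^{-dk}\le9\sqrt{e/2}\;a\,e^{a^2/8}\le M .
$$

The middle expression tends to zero as $k\to\infty$. ∎

*Proof of Theorem 1.* All $o(1)$ terms refer to $\kappa\to0$ and are uniform in the other variables, for fixed $V$ and $\gamma$.

*Part (i).* Use the cardinal rule with

$$
a^2=8\ln\frac{\ln(1/\kappa)}{\kappa},\qquad J=\lceil\kappa^{-3/2}\rceil,\qquad s=\frac\gamma{20}.
$$

Then $a^2\epsilon=o(1)$ and $\delta=o(\kappa)$. Also $J=o(C)$ and $C\le B\epsilon\le B$. Thus Proposition 2 applies, and $J/B^2=o(\epsilon/B)$.

Since $\epsilon\le s\kappa$, Eq. (2.2) gives $|b|\ge(1-2s)\kappa\epsilon$. By Eq. (4.4), the squared bias falls by at least

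$$
s\big[(2-s)(1-2s)^2-o(1)\big]\kappa^2\epsilon^2 .
$$

By Eq. (4.5), the variance rises by at most $(2+o(1))s\kappa^2C\epsilon/B$. Using $B\epsilon\ge(1+\gamma)C$,

$$
\Delta\ge\frac{s\kappa^2C\epsilon}{B}\big[(1+\gamma)(2-s)(1-2s)^2-2-o(1)\big].
$$

The bracket is positive for small $\kappa$, because $(2-s)(1-2s)^2\ge2(1-0.225\gamma)$ and $(1+\gamma)(1-0.225\gamma)>1$.

*Part (ii).* Take $G$ from Lemma 3 with $\tau=0$ and $a^2=8\ln(1/\kappa)$. Put $\xi=2\kappa/(\sqrt V a^2)$. For small $\kappa$ we have $\xi M=22/(\sqrt V a)\le1$. Outcomes $\pm\sqrt V$ with $m_k=\sqrt V\xi G_k$ therefore define a circuit. It satisfies

$$
v(0)\le V,\qquad|\alpha|=\sqrt V\xi\,(a^2/2+a^{-2})\ge\kappa .
$$

The function $G$ decreases from $1$ to its first zero, and $|G(t)|\le e^{-t/a^2}$. Hence, for all small $\epsilon$, we have $|G(t)|\le G(\epsilon)$ whenever $t\ge\epsilon$. Taking $B$ large makes every $\epsilon\le C/B$ small enough. It follows that

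$$
v(t)=V[1-\xi^2G(t)^2]\ge v(\epsilon),\qquad0\le r(t)\le\frac2{1-G(\epsilon)} .
$$

Since $1-G(\epsilon)\le\epsilon(a^2/2+a^{-2})$ and $\xi^2a^2=2/C$,

$$
0\le\eta r(t)\le\frac{2B\xi^2[1-G(\epsilon)]}{1-\xi^2}\le(2+o(1))\frac{B\epsilon}{C}\le2 .
$$

Lemma 2 applies with $\chi=1$. ∎

**Remark 2 (Finite realization).** Every eventually constant sequence $Q_k$ is realized on a finite register: each fault increments a saturating counter, and the readout samples $Q_k$ from counter value $k$. This covers the hard circuits in Appendices C and D. In Lemma 3, setting $G_k=0$ beyond a large index changes $G$ and $G'$ uniformly by arbitrarily little on $[0,\infty)$. Because $G'(\tau)<0$ and $|G(t)|\le e^{-(t-\tau)/a^2}$ for $t\ge\tau$, the truncated function still has its largest modulus on $[\tau,\infty)$ at $\tau$. After normalizing that value to $1$, the lower-bound proofs apply to finite registers as well.

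## Appendix B. Proof of Theorem 2

Write $x=B\epsilon$.

*Upper bound.* Use the cardinal rule with $a^2=4\ln x$ and $J=\lceil x^{2/3}\rceil$. Then $\delta=O(x^{-1/2})$. Both $\epsilon^2\delta^2$ and $J/B^2$ are therefore $O(\epsilon/B)$.

If $\theta=1$, take $s=1$. Otherwise fix any $s\in(1-\sqrt{1-\theta},1]$. In both cases, Eq. (4.4) and Young's inequality give

$$
\mathrm{Bias}(\widehat\mu)^2\le(1-\theta)b^2+O(\epsilon^2\delta^2).
$$

Together with Eq. (4.5), this yields

$$
\Delta\ge\theta b^2-(4sV+o(1))\frac{\epsilon\ln x}{B}
$$

uniformly on $\mathcal C(V)$. Letting $s$ decrease to $1-\sqrt{1-\theta}=\theta/(1+\sqrt{1-\theta})$ proves the upper bound.

*Lower bound.* It suffices to use outcomes $\pm\sqrt V$. By rescaling, we may take $V=1$.

*Step 1: the circuits.* Take $G$ from Lemma 3 with $\tau=\epsilon$ and $a^2=4(\ln x-\ln\ln x)$. Put

$$
z(t)=1-G(t),\qquad D=G(0)-1\ge\cosh(a\sqrt\epsilon)-1\ge\frac{a^2\epsilon}2 .
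$$

Then $z(\epsilon)=0$, and $0\le z(t)\le2$ for $t\ge\epsilon$. Consider binary circuits with $m_k=m+\xi(G_k-1)$. They satisfy

$$
\mu(t)=m-\xi z(t),\qquad\mu_0=m+\xi D,\qquad b=-\xi D,\qquad v(\epsilon)=1-m^2 .
$$

*Step 2: the prior.* Fix constants $h\in(0,1)$, $u\in(0,1-h^2)$ and $\varrho>0$. Let $m$ have density $f_1(m)\propto\cos^2(\pi m/2h)$ on $[-h,h]$. Independently, let $\xi/\sigma$ have a smooth, compactly supported density $f_2$, where

$$
\sigma^2=\frac{\varrho}{BD}.
$$

Denote the Fisher information of $f_2$ by $I_2$ and its second moment by $S_2$. The product $I_2S_2$ can be made arbitrarily close to $1$ by multiplying a Gaussian density by the square of a wide smooth cutoff.

We have $\sigma^2M^2\le242\varrho/\ln x\to0$. Thus, for large $x$, all the $m_k$ lie in a fixed compact subinterval of $(-1,1)$, and the prior is supported on valid circuits.

*Step 3: an information inequality.* Let $T$ be the output of a protocol. We may assume $|T|\le1$, since clipping lowers the error. Given the protocol's internal randomness, each level $t_i$ is a function of the earlier outcomes. The likelihood is

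$$
\mathcal L=\prod_{i=1}^B\frac{1+Y_i\mu(t_i)}2 .
$$

Let $f$ be the joint prior density. Define a vector field and its score by

$$
X=(1-m^2)\,\partial_m+u\,\partial_\xi,\qquad\Psi=X\ln\mathcal L+\frac{\operatorname{div}(fX)}{f}.
$$

In what follows, $\mathbb E$ averages over the prior, the internal randomness and the data. Put $\bar v=\mathbb E(1-m^2)$. Integration by parts gives

$$
\mathbb E[(T-\mu_0)\Psi]=\mathbb E[X\mu_0]=\bar v+uD. \tag{B.1}
$$

For fixed $(m,\xi)$, write $v=1-m^2$ and $z_i=z(t_i)$. Then

$$
X\ln\mathcal L=\sum_i(v-uz_i)\,\frac{Y_i-\mu(t_i)}{1-\mu(t_i)^2}
$$

is a sum of martingale differences with conditional variances $(v-uz_i)^2/[1-\mu(t_i)^2]$. Since $0\le z_i\le2$,

$$
(v-uz_i)^2\le v^2-2u(v-u)z_i,\qquad v\,[1-\mu(t_i)^2]\ge v^2-4|\xi|z_i .
$$

For large $x$, we have $2|\xi|\le u(1-h^2-u)$ on the support of the prior. Each conditional variance is then at most $v$, whichever level the protocol chooses.

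The likelihood score has mean zero given $(m,\xi)$. The two coordinate terms of $\operatorname{div}(fX)/f$ are independent and centered. Therefore

$$
\mathbb E\Psi^2\le B\bar v+I_1+\frac{u^2I_2}{\sigma^2},\qquad
I_1:=\int\frac{\big(((1-m^2)f_1)'\big)^2}{f_1}\,dm<\infty. \tag{B.2}
$$

Expanding $\mathbb E(T-\mu_0-\Psi/B)^2\ge0$ and using Eqs. (B.1) and (B.2) gives

$$
\mathbb E(T-\mu_0)^2\ge\frac{\bar v}B+\frac{2uD}B-\frac{I_1+u^2I_2/\sigma^2}{B^2}. \tag{B.3}
$$

*Step 4: comparison with the guarantee.* Averaging Eq. (3.1) over the prior gives

$$
\mathbb E(T-\mu_0)^2\le\frac{\bar v}B+(1-\theta)D^2\sigma^2S_2+\theta\beta^2 .
$$

Combining this with Eq. (B.3),

$$
\theta\beta^2\ge\frac DB\Big[2u-\frac{u^2I_2}{\varrho}-(1-\theta)\varrho S_2-\frac{I_1}{BD}\Big].
$$

The last term tends to zero, since $BD\ge a^2x/2$. The supremum over $\varrho$ of the other three terms is $2u\big[1-\sqrt{(1-\theta)I_2S_2}\big]$.

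Take the limit in $x$ first. Then let $h\to0$, $u\to1$ and $I_2S_2\to1$. Since $D\ge(2-o(1))\epsilon\ln x$, we obtain

$$
\liminf\frac{B\beta_\theta^2}{\epsilon\ln x}\ge\frac{4(1-\sqrt{1-\theta})}{\theta}=\frac4{1+\sqrt{1-\theta}} .\qquad∎
$$

## Appendix C. Proof of Theorem 3

Put $\rho=\kappa/2$, and let $Z=(1-\mu_0Y)/2$ indicate a wrong outcome. Its mean $p(t)$ is the Poisson transform of a sequence $p_k\in[0,1]$ with $p_0=0$ and $p_1=|\alpha|/2\ge\rho$. Every linear rule has $\mathrm{MSE}=4\,\mathbb E(\sum_ic_iZ_i)^2$.

*Part (i).* Write $c=\rho\epsilon$, $p=p(\epsilon)$ and $P=p(1)$. Direct expansion gives

$$
\frac\Delta4=Pc\,[2(1+c)p-c]-(2c+c^2)p^2-p(1-p)\Big[\frac1{B(B-1)}+\frac{2c+c^2}{B-1}\Big].
$$

Because all $p_k$ lie in $[0,1]$,

$$
P\ge\frac{p_1}e,\qquad p_1\epsilon(1-\epsilon)\le p\le p_1\epsilon+\frac{\epsilon^2}2 .
$$

For $\epsilon\le1/2$, the first term of $\Delta/4$ is therefore at least $p_1\rho^2\epsilon^2(1-2\epsilon)/e$. With implied constants depending only on $\kappa$,

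$$
\frac{\Delta}{4p_1\epsilon}\ge\frac{\rho^2\epsilon}{e}\big[1-O(\epsilon+B^{-1})\big]-\frac1{B^2}\big[1+O(\epsilon+B^{-1})\big].
$$

Since $C'=e/\rho^2$, this is positive in the stated range when $\epsilon_0$ is small and $B$ is large.

*Part (ii).* Choose $p_1=\rho$, and $p_k=\gamma\rho/e$ for $k\ge2$. Then

$$
\frac{\gamma\rho}{e}(1-e^{-t})\le p(t)\le P_*:=\frac{(1+\gamma)\rho}{e}<1 .
$$

Since $p'(0)>0$, it follows that $p(t)\ge p(\epsilon)$ for all $t\ge\epsilon$ when $\epsilon$ is small.

Consider any linear rule, padded with zero weights to $B$ shots. Put $q_i=p(t_i)$ and $o_i=q_i/(1-q_i)$. For every real $u$,

$$
1=\sum_ic_i(1-uq_i)+u\sum_ic_iq_i .
$$

The Cauchy–Schwarz inequality gives

$$
\frac4{\mathrm{MSE}}\le u^2+\sum_i\frac{(1-uq_i)^2}{q_i(1-q_i)}
=1+\sum_i\frac1{o_i}+(u-1)^2\Big(1+\sum_io_i\Big)-2(B-1)(u-1).
$$

Minimizing over $u$ yields

$$
\frac4{\mathrm{MSE}}\le H(o_1,\dots,o_B):=1+\sum_i\frac1{o_i}-\frac{(B-1)^2}{1+\sum_io_i}.
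$$

Let $\omega=p(\epsilon)/(1-p(\epsilon))$, so that $o_i\ge\omega$. Then

$$
H(\omega,\dots,\omega)=\frac{B(1+\omega)^2}{\omega(1+B\omega)}=\frac4{\mathrm{MSE}_{\rm noisy}}.
$$

Moreover, since $(1+B\omega)(1+\sum_jo_j)\ge1+o_i$,

$$
\begin{aligned}
H(\omega,\dots,\omega)-H(o_1,\dots,o_B)
&=\sum_i(o_i-\omega)\Big[\frac1{\omega o_i}-\frac{(B-1)^2}{(1+B\omega)(1+\sum_jo_j)}\Big]\\
&\ge\sum_i\frac{o_i-\omega}{\omega o_i}\big[1-(B-1)^2\omega q_i\big].
\end{aligned}
$$

Finally, $\omega=\rho\epsilon(1+O(\epsilon))$. For $\epsilon\le(1-\gamma)C'/B^2$ and large $B$,

$$
(B-1)^2\omega q_i\le B^2\omega P_*\le(1-\gamma^2)(1+O(\epsilon))\le1 .
$$

Every summand is nonnegative, so $\mathrm{MSE}\ge\mathrm{MSE}_{\rm noisy}$. ∎

## Appendix D. Proof of Proposition 3

Use binary circuits with $\mu(t)=\kappa e^{-t}$ for part (i) and $\mu(t)=1-\kappa(1-e^{-t})$ for part (ii). In both cases $\alpha=-\kappa$, $|b|\le\kappa\epsilon$, and $v$ is increasing. Both have

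$$
r(t)=\frac{1-e^{-(t-\epsilon)}}{e^\epsilon-1},\qquad0\le r(t)\le\min\{\lambda-1,\ 1/\epsilon\}.
$$

Condition (A.1) therefore holds whenever $\eta r\le2$.

*Part (i).* Here $\eta\le B\kappa^2\epsilon^2/(1-\kappa^2)$. The hypotheses in models (a) and (c) each give $\eta r\le2$. In model (b), $\eta\le\sqrt\epsilon$ and $r\le\sqrt{\lambda/\epsilon}$, so $(1-\eta r)^2\le\lambda=\chi(t)$. Lemma 2 applies in each case.

*Part (ii).* Since $v=(1-\mu)(1+\mu)$ and $0\le\mu\le1$, we have $\eta\le\kappa\epsilon B$ and $v(t)/v(\epsilon)\ge(1+r)/2$. If $\eta r>2$, then

$$
(1-\eta r)^2\frac{v(\epsilon)}{v(t)}\le\frac{2\eta^2r^2}{1+r}\le2\eta^2\lambda .
$$

This is at most $1$ in model (a) and at most $\lambda$ in model (b). Lemma 2 applies again.

*Part (iii).* Use the levels and weights of Proposition 1, with

$$
n_1=\lceil B\lambda^{-3/2}\rceil,\qquad n_0=\lfloor B-\lambda n_1\rfloor .
$$

For small $K_2$ and large $K_1$, we have $\lambda\ge36$ and $B\lambda^{-3/2}\ge1$. Hence $n_0\ge B(1-3\lambda^{-1/2})$. The excess variance is at most

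$$
O(\lambda^{-1/2}/B)=O\big(\sqrt{\epsilon/\kappa}\,/B\big).
$$

The squared bias still falls by at least $0.65\kappa^2\epsilon^2$. This gain dominates once $B\epsilon^{3/2}\kappa^{5/2}$ exceeds an absolute constant. ∎
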